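\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\R}{\mathbb R}
\title[Crystallization of spectral partitions]{Crystallization and the honeycomb limit at finite exponents for planar spectral partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\Gamma$ be the first Dirichlet eigenvalue of the regular hexagon of unit area. Zhang proved that $\Gamma$ is the limit of the normalized minimax energy of planar partitions into $m$ cells. We determine the shape of the optimal partitions and pass to finite exponents. Our input is Zhang's single-cell inequality with increasing connected test sets, as in the outline of its proof; we carry this form as an explicit hypothesis. Under it, the honeycomb conjecture holds for the $\ell^p$ mean of the first eigenvalues for every sufficiently large finite $p$, with arbitrary cells. For these $p$ and for $p=\infty$, all but $O(\sqrt m)$ cells of an optimal partition of a Lipschitz domain lie in nearly perfect honeycomb patches. The Caffarelli--Lin bound also holds whenever the eigenvalues of the cells differ by at most a fixed factor close to one. The key step is a rigidity theorem: in the equality case, a length attached to each triple junction is subharmonic on the interface graph.
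\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be bounded and open. A \emph{packing} is a finite collection of pairwise disjoint nonempty open sets, called cells. For $1\le p\le\infty$, put
\[
 L_{m,p}(\Omega)=\inf\Bigl(\frac1m\sum_{i=1}^m\lambda_1(D_i)^p\Bigr)^{1/p},
\]
where the infimum is over packings of $m$ cells in $\Omega$, and $p=\infty$ stands for the maximum. Let $\mathsf H$ be the regular hexagon with $\lambda_1(\mathsf H)=1$, and let $\Gamma=|\mathsf H|=18.59\ldots$ The honeycomb conjecture of van den Berg and of Caffarelli and Lin \cite{BH,CL} predicts that $|\Omega|L_{m,p}(\Omega)/m\to\Gamma$, and that optimal partitions look hexagonal for large $m$.

For $p=1$, the limit exists \cite{GL}, it exceeds the Faber--Krahn value \cite{St} (see also \cite{Bo}), and Cen \cite{Cen} found the optimal rates of convergence. For convex cells, the conjecture follows from the criterion of Bucur, Fragal\`a, Velichkov, and Verzini \cite{BFVV} and the polygonal inequalities of Wang \cite{Wang} and Li \cite{Li}. For arbitrary cells, Zhang \cite{Z} proved that the limit is $\Gamma$ when $p=\infty$. That theorem identifies the energy. It does not describe the minimizers, and it gives no sharp bound for a finite $p$. We address these two questions. Their analogues for perimeter are treated in \cite{Hales,CM}.

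Our results have two limitations. They do not reach $p=1$, because the threshold for $p$ comes from a compactness argument. They also depend on the form of Zhang's inequality stated next.

\subsection{The single-cell inequality}
The following objects are Zhang's. Parametrize a side of $\mathsf H$ linearly by $q\in[-1,1]$. Let $h(q)$ be the squared normal derivative of the ground state, normalized by $\int_0^1h=1$, and put $W=-h'$. The concavity of $\sqrt h$ and the expansion at a vertex \cite[Section~2.1]{Z} show that $h$ is analytic up to $q=1$ and that
\begin{equation}\label{eq:h}
 W>0\text{ on }(0,1],\quad h(0)\le3,\quad \int_0^1qW\,dq=1,\quad h(1-2s)=2W(1)s+O(s^3).
\end{equation}
For a \emph{price} $q\in(0,1)$, set
\[
 \gamma(q)=\pi\bigl(0.2545-0.0695(1-q)^2\bigr)\in[0.58,0.8],\qquad \tau=\tau(q)=q(1-q)\gamma(q).
\]
For a compact convex set $K$ and a bounded connected open set $U\neq\varnothing$, define
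\begin{equation}\label{eq:M}
 M_q(K)=\sup_P\bigl\{|K\cap P|-q|P|-\tau(n(P)-6)\bigr\},\qquad
 \phi_q(U)=|U|-M_q(\conv\overline U).
\end{equation}
Here $P$ runs over convex polygons, and $n(P)$ is the number of sides. A \emph{chain} in $D$ is a nondecreasing family $(U_q)_{0<q<1}$ of nonempty connected open subsets of $D$. Let
\[
 Z(D)=\sup\Bigl\{\int_0^1W(q)\phi_q(U_q)\,dq:\ (U_q)\text{ is a chain in }D\Bigr\}.
\]
We use the inequality
\begin{equation}\tag{Z}\label{eq:Z}
 Z(D)\ge\Gamma\quad\text{for every smooth bounded connected $D$ with }\lambda_1(D)=1.
\end{equation}

Proposition~A of \cite{Z} is printed with a larger left side: at each price separately, the supremum is taken over finite families of connected subsets. Its proof, as summarized in \cite[Section~1.3]{Z}, tests that supremum with one connected set, the final position of a front issued from a level of the ground state. The starting level drops as the price rises, so these sets form a chain. We therefore read that proof as a proof of \eqref{eq:Z}. However, this form is not displayed there as a separate statement, and we do not reprove it. \emph{We carry \eqref{eq:Z} as a standing hypothesis, and the three theorems below are conditional on it.}

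\subsection{Finite exponents and crystallization}
A \emph{honeycomb} is a tiling of the plane by copies of $\mathsf H$.

\begin{definition}
A cell $D_0$ of a packing is \emph{$\varepsilon$-crystalline} if there are a honeycomb and a hexagon $H_0$ in it with the following property. The hexagons $H_k$ within distance $1/\varepsilon$ of $H_0$ can be matched with distinct cells $D_k$, with $H_0$ matched to $D_0$, so that $|H_k\setminus D_k|<\varepsilon$.
\end{definition}

\begin{theorem}[Honeycomb limit at finite exponents]\label{thm:p}
There is $p_0<\infty$ such that, for $p_0\le p\le\infty$ and every bounded open $\Omega$ with $|\partial\Omega|=0$,
\[
 \lim_{m\to\infty}\frac{|\Omega|L_{m,p}(\Omega)}m=\Gamma.
\]
If $\Omega$ is Lipschitz, the error is $O_\Omega(m^{-1/2})$.
\end{theorem}

\begin{theorem}[Crystallization]\label{thm:cryst}
Let $\Omega$ be a bounded Lipschitz domain, and let $p_0\le p\le\infty$, $0<\varepsilon<1$, and $t\ge0$. Take any packing of $m$ cells in $\Omega$ whose $\ell^p$ mean is at most $(1+t)L_{m,p}(\Omega)$, and dilate $\Omega$ to area $m\Gamma$. Then all but $C_{\Omega,\varepsilon}(\sqrt m+tm)$ cells are $\varepsilon$-crystalline.
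\end{theorem}

Both theorems follow from one inequality. As in \cite{Cen}, let $V_\Omega(r)$ be the area of the $r$-neighborhood of $\partial\Omega$.

\begin{theorem}[Stable inequality for unequal cells]\label{thm:main}
For each $\varepsilon\in(0,1)$ there are $\eta,c,C,r>0$ with the following property. Let $(D_i)$ be a packing in a bounded open set $\Omega$, with $\lambda_1(D_i)\le1/\theta_i$ and $1\le\theta_i\le1+\eta$. If $N_\varepsilon$ cells fail to be $\varepsilon$-crystalline, then
\begin{equation}\label{eq:main}
 \Gamma\sum_i\theta_i+cN_\varepsilon\le|\Omega|+CV_\Omega(r).
\end{equation}
\end{theorem}

In particular, if $\max_i\lambda_1(D_i)\le(1+\eta)\min_i\lambda_1(D_i)$, the asymptotic hexagonal bound holds for the harmonic mean of the eigenvalues, and hence for their sum.

\subsection{Elements of the proofs}
Zhang sums the single-cell inequality by separating convex hulls with polygons and applying Euler's formula. We keep the local errors in this summation. Where they are small, the cells converge to a stationary partition of the plane. At almost every price close to one, this partition carries an exact tiling by convex polygons. Two small displacements of an interface show that the ends of the central fraction $q$ of each side lie where the squared gradient is proportional to $h(q)$.

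This condition is overdetermined. Its expansion to second order at a triple junction gives a mean value identity on the interface graph. Recurrence of the graph then forces the honeycomb.

Cells of different sizes need different side charges in \eqref{eq:M}, and Euler's formula no longer cancels them. But polygons with more than six sides occur only near defects or errors in the summation. These have a fixed cost, which absorbs the mismatch when $\eta$ is small.

Section~\ref{sec:arr} sets up the summation. Sections~\ref{sec:limit}--\ref{sec:rigid} prove local rigidity, and Section~\ref{sec:global} deduces the theorems.

\section{Cell estimates and polygonal arrangements}\label{sec:arr}

\subsection{Changing the side charge}
For $\theta\ge0$, define $M_{q,\theta}$, $\phi_{q,\theta}$, and $Z_\theta$ by replacing $\tau$ with $\theta\tau$. A convex body $K$ contains a polygon with at most six sides and area at least $\frac45|K|$ \cite{Sas}. It also contains a triangle of area at least $\frac14|K|$, and it lies in a parallelogram of area at most $2|K|$. Hence
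\begin{equation}\label{eq:Mbounds}
\begin{gathered}
 M_{q,\theta}(K)\ge\max\bigl\{\tfrac45(1-q)|K|,\ \tfrac14(1-q)|K|+3\theta\tau,\ (1-2q)|K|+2\theta\tau\bigr\},\\
 (1-q)|K|-4\tau|K|\le M_{q,\theta}(K)\le(1-q)|K|+3\theta\tau.
\end{gathered}
\end{equation}
Also, $M_{q,\theta}$ is nondecreasing in $K$ and $1$-Lipschitz for the area of the symmetric difference.

\begin{lemma}\label{lem:Z}
Let $D$ be bounded and open, and put $\lambda=\lambda_1(D)$.
\begin{enumerate}
\item[(a)] If $\lambda\le1/\theta$, then $Z_\theta(D)\ge\theta\Gamma$.
\item[(b)] One has $Z(D)\ge\Gamma-2\Gamma(\lambda-1)_+$.
\item[(c)] If $\lambda<1$ and $|D|\le\frac32\Gamma$, then $Z(D)\ge\Gamma+\frac18\Gamma(1-\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $n(P)\ge3$ and $\int W\tau\le1$, we have $Z_{\theta'}\ge Z_\theta-3(\theta'-\theta)$ for $\theta\le\theta'$. If $\lambda<1/\theta$, then $D$ contains a smooth connected domain of eigenvalue $1/\theta$ \cite[Lemma~1]{Z}. Scaling \eqref{eq:Z} gives (a), and the case $\lambda=1/\theta$ follows by a limit. Part (b) follows with $\theta=\min(1,1/\lambda)$ and $\theta'=1$.

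For (c), let $\theta=1/\lambda$. Convexity in the charge and \eqref{eq:Mbounds} give
\[
 M_{q,1}\le\lambda M_{q,\theta}+(1-\lambda)M_{q,0}\le\bigl(1+\tfrac{1-\lambda}4\bigr)M_{q,\theta}.
\]
Thus $Z(D)\ge(1+\frac{1-\lambda}4)\theta\Gamma-\frac{1-\lambda}4h(0)|D|$. Now use $\theta\ge2-\lambda$ and $h(0)\le3$.
\end{proof}

\subsection{Arrangements and their slack}
Fix $d\ge6$; constants may depend on $d$. A \emph{family} is a finite collection of disjoint nonempty connected open sets $U_j$, of diameter at most $3d$, in an open square $\Sigma$. Each member has a charge $\theta_j\in[1,1.01]$, which equals $1$ until Section~\ref{sec:global}. Put $K_j=\conv\overline U_j$. Let $T_j$ be an equilateral triangle whose incircle has radius $300d$ and center in $K_j$.

\begin{definition}
An \emph{arrangement} assigns disjoint compact convex polygons $P_j\subset T_j\cap\Sigma$ to some members and discards the others. The \emph{sites} are these polygons and the four sides of $\Sigma$. The arrangement also specifies a simple graph on the sites, with degrees $n_j\ge3$, subject to two conditions.
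\begin{enumerate}
\item[(A1)] Consider an open disk in $\Sigma$ that misses all the polygons. If it touches exactly two sites, they are adjacent. If it touches more, some three of them are pairwise adjacent.
\item[(A2)] One has $n(P_j)\le n_j$, unless $P_j$ touches $\partial T_j$. In that case we call $P_j$ \emph{long}.
\end{enumerate}
\end{definition}

For a discarded member, set $P_j=\varnothing$ and $n_j=6$. Define
\[
 \sigma_j=M_{q,\theta_j}(K_j)-|K_j\cap P_j|+q|P_j|+\theta_j\tau(n_j-6).
\]
If $P_j$ is present and not long, then $\sigma_j$ is a sum of two nonnegative terms: the amount by which $P_j$ misses the supremum $M_{q,\theta_j}(K_j)$, and $\theta_j\tau(n_j-n(P_j))$.

Suppose that $P_j$ is long. The copies of $K_j\cap P_j$ contracted toward a point of $P_j\cap\partial T_j$ in the ratios $1-k/50$, $0\le k\le25$, are disjoint. Thus $|K_j\cap P_j|\le|P_j|/8$. A triangle containing $K_j\cap P_j$, of at most four times its area, shows that $\sigma_j\ge q|P_j|/2$. Also $\sigma_j\ge\frac14(1-q)|K_j|-|P_j|/8$. Together with \eqref{eq:Mbounds}, this gives
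\begin{equation}\label{eq:sigma}
 \sigma_j\ge0,\qquad \tau n_j\le C\tau+\sigma_j,\qquad
 \sigma_j\ge c\tau|K_j|\ \text{ for long or discarded members}.
\end{equation}
The \emph{slack} in a set $B\subset\Sigma$ is
\[
 \slk(B)=\sum_{U_j\subset B}\sigma_j+\Bigl|B\cap\bigcup K_j\setminus\bigcup U_j\Bigr|+q\Bigl|B\setminus\bigcup P_j\Bigr|.
\]

\begin{lemma}[Packing with slack]\label{lem:pack}
For every family and every price, some arrangement satisfies
\[
 \sum_j\phi_{q,\theta_j}(U_j)+\slk(\Sigma)\le q|\Sigma|+25\tau+\tau\sum_j(\theta_j-1)(n_j-6)_+.
\]
\end{lemma}
\begin{proof}
We follow the proof of \cite[Lemma~2]{Z}. Its first step, which rests on lemmas of Heppes, gives disjoint convex bodies $H_j\subset K_j$ for some of the indices, with $|\bigcup K_j\setminus\bigcup H_j|<\tau$. For a small $\rho>0$, maximize the total area among convex sets $H_j\subset P_j\subset T_j\cap\Sigma$ at distance at least $\rho$ from each other and from $\partial\Sigma$. Each site at distance exactly $\rho$ from $P_j$ gives a supporting half-plane of $P_j$, perpendicular to a shortest segment. These half-planes and $T_j$ cut out $P_j$, since otherwise a nearby point could be added. The disk having such a segment as diameter touches no third site.

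For every empty disk touching at least two sites, triangulate the convex hull of its contact points. Chords of different disks do not cross, because their ends are separated by the radical line. Contracting the sites and merging parallel edges therefore gives a simple planar graph. Complete it to a maximal planar graph. Then (A1) and (A2) hold, and Euler's formula gives $\sum_j(n_j-6)\le24$. Finally, the definitions give
\[
 \sum_j\phi_{q,\theta_j}(U_j)+\slk(\Sigma)
 =q|\Sigma|+\Bigl|\bigcup K_j\setminus\bigcup(K_j\cap P_j)\Bigr|+\tau\sum_j\theta_j(n_j-6).\qedhere
\]
\end{proof}

\section{The local excess and the limit partition}\label{sec:limit}

Put $\Psi(\lambda)=\Gamma-3\Gamma(\lambda-1)_+$. Consider a packing whose cells have diameter at most $d$ and eigenvalue at most $2$. For a disk $B=B_R(x)$, let $I$ index the cells meeting $B$, and put $G=B\cup\bigcup_ID_i$. Define
\[
 \Phi(q)=\sup_{\mathcal U}\Bigl\{\sum_{U\in\mathcal U}\phi_q(U)+\inf\slk(B)\Bigr\},\qquad
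 e(x,R)=\int_0^1W\Phi-\sum_{i\in I}\Psi(\lambda_1(D_i)).
\]
The supremum is over families in $G$. The infimum is over all squares containing $G$, all extensions of $\mathcal U$ by members disjoint from $G$, and all arrangements. Locally in $q$, this infimum may be restricted to bounded degrees, so it is continuous. Hence $\Phi$ is lower semicontinuous.

\begin{proposition}[Local rigidity]\label{prop:local}
Given $d$ and $\varepsilon$, there are $R,\delta>0$ such that a cell containing a point $x$ with $e(x,R)<\delta$ is $\varepsilon$-crystalline.
\end{proposition}

The proof runs until the end of Section~\ref{sec:rigid}. Take packings $(D_i^n)$ with $0\in D_0^n$, and radii $R_n\to\infty$ with $e_n:=e(0,R_n)\to0$. We show that a subsequence converges to a honeycomb.

Lemma~\ref{lem:Z}(b) gives $\Gamma(\lambda_1(D_i^n)-1)_+\le e_n$ for $i\in I$. It also gives a comparison principle. If $k$ of these cells are replaced by any packing $(D'_l)$ in $B_{R_n}$ that avoids the other cells and has diameters at most $3d$, then
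\begin{equation}\label{eq:replace}
 \sum_lZ(D'_l)\le k\Gamma+e_n.
\end{equation}
By Faber--Krahn, a fixed disk meets boundedly many cells. Choose nonnegative $u_i^n\in C_c^\infty(D_i^n)$ of unit $L^2$ norm and energy at most $1+o(1)$. After relabeling and passing to a subsequence, $u_i^n\rightharpoonup u_i$ in $H^1$ for every cell that stays at bounded distance. The limit family is locally finite, $u_iu_j=0$ for $i\ne j$, $\|u_i\|_2=1$, and $\mu_i:=\int|\nabla u_i|^2\le1$.

\begin{lemma}[Regularity of the limit]\label{lem:reg}
The convergence is strong, and the $u_i$ are Lipschitz. The sets $D_i=\{u_i>0\}$ cover the plane apart from a locally finite network of analytic arcs, and $-\Delta u_i=u_i$ in $D_i$. There are $a_i>0$ such that $\omega:=a_i|\nabla u_i|^2$ has the same positive value on both sides of each arc.
\end{lemma}
\begin{proof}
In \eqref{eq:replace}, replace the cells meeting a large fixed disk by hexagons. Comparing areas gives an index $i_0$ with $|\{u_{i_0}>0\}|\le1.4\,\Gamma$. Put $\beta_i(t)=2\Gamma t_+$ for $i\ne i_0$, and $\beta_{i_0}(t)=2\Gamma t_+-\frac18\Gamma t_-$. For a smooth compactly supported vector field $\xi$ and finitely many smooth functions $\varphi_i$, consider
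\[
 v_i=\bigl((1+t\varphi_i)u_i\bigr)\circ(\mathrm{Id}+t\xi)^{-1}.
\]
Writing $\mathcal R$ for the Rayleigh quotient, we claim that for small $t$
\begin{equation}\label{eq:beta}
 \sum_i\beta_i(\mathcal R(v_i)-1)\ge0.
\end{equation}

Write $\hat v_i=v_i-\sum_{j\ne i}v_j$, as in \cite{CTV}, and define $\hat u_i^n$ likewise. Take a unit annulus surrounding the cell $i_0$ and all modified cells. Inside it, choose a thin annulus on which the total energies of the $u_i$ and the $u_i^n$ are arbitrarily small, along a subsequence. Let $\zeta$ be a cutoff equal to one inside the thin annulus and zero outside it. For a mollifier $\rho$ and $\epsilon>0$, put
\[
 w_i=\zeta(\hat v_i*\rho-\epsilon)+(1-\zeta)\hat u_i^n.
\]
These functions are continuous, and $w_i+w_j\le0$ for $i\ne j$. So the sets $\{w_i>0\}$ form a packing. Let $n\to\infty$, then let $\rho$ concentrate, and then let $\epsilon\to0$. Up to an arbitrarily small error, $\mathcal R(w_i^+)$ is at most $\mathcal R(v_i)$ for the surrounded cells, and at most $1$ for the other affected cells. Moreover, $|\{w_{i_0}>0\}|\le\frac32\Gamma$. Now \eqref{eq:beta} follows from \eqref{eq:replace} and Lemma~\ref{lem:Z}.

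Taking $t=0$ gives $\mu_{i_0}=1$. Let $\dot\mu_i$ be the derivative of $\mathcal R(v_i)$ at $t=0$. It is linear in $(\xi,\varphi)$, and $\sum_{\mu_i=1}\beta_i(\dot\mu_i)\ge0$. Since the $\beta_i$ are sublinear, Hahn--Banach gives $a_i\in[0,2\Gamma]$ with $\sum a_i\dot\mu_i=0$ for all variations. Here $a_{i_0}\ge\Gamma/8$, and $a_i=0$ if $\mu_i<1$. Thus the functions $g_i=\sqrt{a_i}\,u_i$ satisfy
\[
 \int\nabla g_i\cdot\nabla(\varphi g_i)=\int\varphi g_i^2,\qquad
 \operatorname{div}\sum_i\bigl[(|\nabla g_i|^2-g_i^2)\mathrm{Id}-2\nabla g_i\otimes\nabla g_i\bigr]=0.
\]

The first identity gives $\Delta g_i^2\ge-2g_i^2$, so $g_i$ is bounded. A bounded segregated family satisfying both identities is locally Lipschitz \cite[Lemma~5.1]{Cen}. The first identity then gives the equation in $\{g_i>0\}$. The second gives the Pohozaev law required in \cite[Theorem~1.1]{TT}; see the proof of \cite[Lemma~5.3]{Cen}. By that theorem, the common zero set is a locally finite network of arcs, with equal nonzero gradients on the two sides of each arc. Changing the sign on one side produces a local solution of $-\Delta\mathsf u=\mathsf u$, so the arcs are analytic. The zero set is null, so every $a_i$ is positive. Hence every $\mu_i$ equals $1$, and the convergence is strong.
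\end{proof}

At a point where $k$ arcs meet, $\mathsf u$ is defined on a double cover. It has a Fourier--Bessel expansion starting at order $r^{k/2}$, and the Lipschitz bound gives $k\ge2$. We call the point a \emph{junction} if $k\ge3$. All other points of the network are \emph{regular}.

Let $F_i(q)$ be the supremum of $\phi_q$ over connected open subsets of $D_i$.

\begin{lemma}[Comparison in the limit]\label{lem:comp}
One has $\int WF_i=\Gamma$, and the following holds for almost every $q$. Let $(U_i)$ be disjoint connected open sets of diameter at most $3d$, one for each cell, with $U_i\subset D_i$ for all but finitely many $i$. Put
\[
 \kappa=\sum_i\bigl(F_i(q)-\phi_q(U_i)\bigr).
\]
For every disk $B$ and every $\epsilon>0$, some family that coincides with $(U_i)$ on an arbitrarily large disk has an arrangement with $\slk(B)\le\kappa+\epsilon$. In particular, $\kappa\ge0$.
\end{lemma}
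\begin{proof}
Let $U\subset D_i$ be connected and open. There are connected open sets $U^n\subset U\cap D_i^n$ with $|U\setminus U^n|\to0$. To see this, take a square $Q\Subset U$. By strong convergence, $u_i^n>0$ on all horizontal and vertical segments of $Q$ outside a set whose measure tends to zero. These segments lie in one component of $Q\cap D_i^n$. Overlapping squares exhaust $U$.

Define $F_i^n$ for $D_i^n$ as above. We have just shown that $\liminf F_i^n\ge F_i$. The definition of $e_n$ and Lemma~\ref{lem:Z}(b) give
\[
 \int WF_i^n\le\Gamma+e_n,\qquad \int W\Bigl(\Phi_n-\sum_IF_i^n\Bigr)\le e_n,\qquad \int WF_i\ge\Gamma.
\]
Thus $\int WF_i=\Gamma$. Along a subsequence, $F_i^n\to F_i$ and $\Phi_n-\sum_IF_i^n\to0$ almost everywhere.

Fix such a price. In a large disk containing the exceptional sets, use the $U_i$ themselves. In a wide ring around it, use the sets $U_i^n$. For the remaining cells in $I$, use nearly optimal subsets of $D_i^n$. These sets are disjoint, and the definition of $\Phi_n$ gives the arrangement.
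\end{proof}

Since $Z(D_i)\ge\Gamma=\int WF_i$, some maximizing sequence of chains satisfies $\phi_q(U_q)\to F_i(q)$ almost everywhere. By Helly's selection theorem, we may assume that their convex hulls converge almost everywhere to a nondecreasing family $K_i(q)$. We fix these \emph{reference hulls} and discard the exceptional prices. The hulls have interior points, because a small triangle shows that $F_i>-3\tau$. By Faber--Krahn, $F_i(q)\ge18-C(1-q)$. We can therefore fix $q_0<1$ such that $F_i\ge1$ on $(q_0,1)$ for all $i$.

\section{Tight tilings}

\subsection{Existence and windows}
Put $\widehat D_i=\conv\overline D_i$. A \emph{tight tiling} at price $q$ consists of convex bodies $K_i\subset\widehat D_i$ with $|K_i|\ge1$ and convex polygons $P_i$ of diameter at most $1100d$, such that:
\begin{enumerate}
\item[(T1)] the $P_i$ tile the plane edge to edge, with three tiles at each vertex;
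\item[(T2)] $P_i$ attains the supremum $M_q(K_i)$;
\item[(T3)] $D_i\cap K_j\subset K_i$ for all $i,j$.
\end{enumerate}

\begin{lemma}\label{lem:tight}
Let $q>q_0$. Take a sequence of families $(U_i^k)$ and arrangements as in Lemma~\ref{lem:comp}, with $\slk(B_k)\to0$. Suppose that $\phi_q(U_i^k)\to F_i(q)$, that $|U_i^k\setminus D_i|\to0$, and that the hulls $K_i^k$ converge to $K_i\subset\widehat D_i$. Then a subsequence of the polygons converges, with constant numbers of sides, to a tight tiling.
\end{lemma}
\begin{proof}
By \eqref{eq:sigma}, each member is eventually present and not long, with $n_i=n(P_i^k)$. The polygons are nearly optimal, so their limits are nondegenerate by \eqref{eq:Mbounds}. The limits satisfy (T2), and no side is lost, since losing one would gain $\tau$. The two area terms of the slack show that the limits cover the plane and satisfy (T3).

If two limit tiles share a segment, a small empty disk eventually touches just those two polygons, so they are adjacent in the graph. Since $n_i=n(P_i)$, there is exactly one such neighbor for each side, and there are no other adjacencies. Thus the tiling is edge to edge.

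Along a small circle around a vertex, the nearest polygon runs through the tiles at that vertex in cyclic order. By the no-retraction theorem, some point inside the circle has at least three nearest polygons. By (A1), three tiles at the vertex pairwise share a side. Hence there are exactly three.
\end{proof}

In particular, the reference hulls carry a tight tiling for almost every $q>q_0$. The \emph{window} of a side is its central closed subsegment of relative length $q$.

\begin{lemma}\label{lem:window}
In a tight tiling, $K_i$ contains the window of every side of $P_i$. If $K_i$ crosses the line of a side, it meets that side exactly in the window.
\end{lemma}
\begin{proof}
Let $[r,r']$ be the window, and let $J$ be the part of the side in $K_i$. Move the side outward by $ta$, where $a$ is an affine function. Then $q|P_i|$ changes at the rate $\int_r^{r'}a$. If $K_i$ crosses the line, (T2) gives $\int_Ja=\int_r^{r'}a$ for all $a$, so $J=[r,r']$. Otherwise it gives $\int_Ja_-\ge-\int_r^{r'}a$. The choices $a=x-r'$ and $a=r-x$ show that $J\supset[r,r']$.
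\end{proof}

At each vertex, let $\Delta$ be the closed triangle spanned by the nearest ends of the three windows. The plane is the union of these triangles and of the convex hulls of the windows of each tile. The latter are contained in the $K_i$.

Let $P_i$ be a tile at the vertex. One side of $\Delta$ lies in $P_i$; let $\Pi_i$ be the closed half-plane beyond that side, seen from $\Delta$. Then
\begin{equation}\label{eq:corner}
 K_i\subset\Pi_i\cup(\Delta\cap P_i).
\end{equation}
Indeed, any other point of $K_i$ lies beyond the line of one of the two sides at the vertex. Joining it to the window of the other side contradicts the second part of Lemma~\ref{lem:window}.

\begin{lemma}[Linear control by the slack]\label{lem:thick}
In Lemma~\ref{lem:tight}, let $A$ be a compact segment in the interior of the side $P_i\cap P_j$, containing neither end of the window. For large $k$ and in a fixed neighborhood of $A$, the following set meets each normal line in length at most $C\slk(B_k)$:
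\begin{enumerate}
\item[(a)] the complement of $K_i^k\cup K_j^k$, if $A$ lies in the window;
\item[(b)] the set $K_i^k\cap K_j^k$, if $A$ lies outside the window.
\end{enumerate}
The constant depends only on $d$, $q$, and the distance from $A$ to the ends of the side and of the window.
\end{lemma}
\begin{proof}
Use coordinates along the side of $P_i^k$, with window $[r,r']$. The depths and heights below tend to zero as $k\to\infty$, so their squares are negligible.

Suppose that $K_i^k$ misses the point at depth $H$ below $x_0\in(r,r')$. By separation, it stays below that depth on one side of $x_0$, say on the left. Move the side by $a=cH(x-r')$, with $c>0$ chosen so that $|a|\le H$. The intersection with $K_i^k$ loses at most $\int_{x_0}^{r'}|a|$, while $q|P_i^k|$ drops by $\int_r^{r'}|a|$. Hence $H\le C\sigma_i$. The same holds for $j$. The gap between the two polygons has affine width, which is bounded by the last term of the slack. This proves (a).

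Suppose next that $K_i^k$ contains the point at height $H$ above $x_0<r$, and that $H\gg\sigma_i$. By the first part, it also contains a point at depth $C\sigma_i$ near $r'$. By convexity, it contains a strip of height $cH$ above the side, whose length exceeds $r'-r$ by a fixed amount. Translating the side outward by $cH$ gives $\sigma_i\ge c'H$. Thus each hull protrudes by at most $C\slk(B_k)$. The polygons are disjoint, so (b) follows.
\end{proof}

\subsection{Prices close to one}
\begin{lemma}\label{lem:one}
As $q\to1$, all tight tilings converge, locally and with constant numbers of sides, to one tiling $(P_i^1)$ satisfying \textup{(T1)}. Each of its vertices is a junction, at which exactly the cells of its three tiles are present. The cells are connected.
\end{lemma}
\begin{proof}
Take a convergent sequence of tight tilings with $q\to1$. The triangles $\Delta$ shrink, so (T3) gives $K_i\to\widehat D_i$. Apply the same remark to the connected sets defining the reference hulls: since their slack tends to zero, they exhaust $D_i$ in measure. Hence $D_i$ is connected.

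Lemma~\ref{lem:window} gives $P_i^1\subset\widehat D_i$. Dividing (T2) by $1-q$ shows that no side is lost, and that $P_i^1$ maximizes $|P|-\gamma(1)n(P)$ among convex polygons in $\widehat D_i$. This has three consequences:
\begin{itemize}
\item at a vertex $V$ of $P_i^1$, the line through $V$ parallel to the segment joining its two neighbors in $P_i^1$ supports $\widehat D_i$;
\item a point of $\widehat D_i$ beyond a side spans with that side a triangle of area at most $\gamma(1)$;
\item if $n(P_i^1)\ge4$, any three consecutive vertices span an area of at least $\gamma(1)$.
\end{itemize}

Let $z\in\widehat D_j$ lie beyond the side $[V_1,V_2]=P_j^1\cap P_i^1$. Let $V_1',V_2'$ be the next vertices of $P_i^1$. The vertex $V_1$ is interior to the triangle of its three neighbors in the tiling. So the supporting line at $V_1$ strictly separates $V_1'$ from $\widehat D_j$, and likewise at $V_2$. Thus $z$ lies strictly between the lines $V_1V_1'$ and $V_2V_2'$. If $V_1'\neq V_2'$, its height over $[V_1,V_2]$ is at most that of either point. Hence $z$ belongs to $P_i^1$ and is not a vertex. It follows that $\widehat D_j$ contains no vertices other than those of $P_j^1$.

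Near a vertex $V$, only three cells can therefore occur. They lie in three half-planes through $V$, no two of which cover a neighborhood of $V$. So all three occur, and $V$ is a junction. For the same reason, $V$ belongs to the same three tiles in any other limit tiling. The limit is therefore unique.
\end{proof}

Let $V$ be a vertex of this tiling, with cells $i,j,k$. For a tight tiling with $q$ close to one, write $V(q)$ for the corresponding vertex, and $y_{ij},y_{jk},y_{ki}$ for the corners of $\Delta$. By (T3) and \eqref{eq:corner}, we have $D_i\setminus\Delta\subset\Pi_i$ near $V$. The three half-planes $\Pi_i,\Pi_j,\Pi_k$ have no common point. The points just outside the interior of a side of $\Delta$ lie in only one of them. Consequently,
\begin{equation}\label{eq:y}
 V\in\Delta,\qquad \operatorname{diam}\Delta\le C(1-q),\qquad y_{ij}\in\overline D_i\cap\overline D_j.
\end{equation}

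\section{The gradient along the interfaces}

\subsection{Variations of one cell}
Let $f,f'\ge0$ be smooth bumps on the network, supported within distance $w$ of distinct regular points $x,x'\in\partial D_i$. We allow $f'=0$. Form $D^t$ by moving $\partial D_i$ inward by $tf$ near $x$, and outward by $tf'$ near $x'$ into another cell $D_j$. Hadamard's formula gives
\begin{equation}\label{eq:had}
 \lambda_1(D^t)\le1+t\int|\nabla u_i|^2(f-f')+o(t).
\end{equation}
Choose chains $(U_q^t)$ attaining $Z(D^t)$ up to $o(t)$. Pulling them back to $D_i$ shows that $\phi_q(U_q^t)\le F_i(q)+Ct$, uniformly in $q$. So Fatou's lemma applies to the upper difference quotients.

Fix $q$. In the other cells, take sets that are optimal up to a total error $o(t)$ and whose hulls tend to the reference hulls. Suppose that the set in $D_j$ can be pushed off $U_q^t$, without enlarging its hull, at an area loss of at most $A_t(q)=O(t)$. Lemma~\ref{lem:comp} then gives arrangements whose slack $\slk_t$ in $B_{1/t}$ satisfies
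\begin{equation}\label{eq:var}
 \phi_q(U_q^t)-F_i(q)\le A_t(q)-\slk_t+o(t).
\end{equation}
To bound the upper difference quotient, we may assume that $\phi_q(U_q^t)\to F_i(q)$. If $q>q_0$, the arrangements then converge along subsequences to tight tilings. In these tilings, only $K_i$ can differ from its reference hull.

Suppose that $x$ has a fixed positive distance from the triangles $\Delta$ of all such tilings, and let $w$ be small. No member meets the region removed from $D_i$. Its part inside the hulls is counted in the slack, and the rest is controlled by Lemma~\ref{lem:thick}(a). Therefore
\begin{equation}\label{eq:in}
 t\int f\le(1+Cw)\slk_t+o(t).
\end{equation}

\begin{lemma}\label{lem:triple}
The junctions are exactly the vertices of $(P_i^1)$, and all are triple.
\end{lemma}
\begin{proof}
Take $f'=0$. Suppose that \eqref{eq:in} applies for almost every $q>q'$. Combine \eqref{eq:had}--\eqref{eq:in} with Lemma~\ref{lem:Z}(b), and let $t\to0$ and then $w\to0$. This gives
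\[
 2\Gamma|\nabla u_i(x)|^2\ge\int_{q'}^1W=h(q').
\]
Near a point that is not a vertex, one can fix $q'<1$. The gradient does not tend to zero there, so the point is not a junction. Near a vertex $V$, \eqref{eq:y} allows $q'=1-c|x-V|$, and so $|\nabla u_i(x)|^2\ge c'|x-V|$. At a junction of $k$ arcs, the left side is $O(|x-V|^{k-2})$. Hence $k=3$.
\end{proof}

We now use the same letter $e=ij$ for a side at $V$ and for the arc from $V$ between $D_i$ and $D_j$. By \eqref{eq:y}, the corner $y_e$ lies on this arc. Outside $\Delta$, the arc stays in $\Pi_i\cap\Pi_j$, which meets $\Delta$ only at $y_e$. So the part of the arc before $y_e$ lies in $\Delta$.

\begin{lemma}\label{lem:unique}
For $q$ close to one, the points $V(q)$ and $y_e$ are the same in all tight tilings whose hulls are the reference hulls, with the possible exception of one fixed cell at $V$.
\end{lemma}
\begin{proof}
The line of a side $P_k\cap P_l$ is determined by $K_k$ and $K_l$. If $K_k\cap K_l$ is a segment, it spans that line. Otherwise one of the hulls crosses the line. By Lemma~\ref{lem:window} and \eqref{eq:corner}, each end of the window is then the first point of its arc in $K_k\cap K_l$. Hence, in a fixed bounded region, only the vertices of the exceptional tile can move.

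Put $s=(1-q)/2$, and let $V_e(q)$ be the other end of the side $e$. Then
\begin{equation}\label{eq:lin}
 y_e=(1-s)V(q)+sV_e(q).
\end{equation}
Compare two tilings. The points $y_e$ move along three arcs meeting at $120^\circ$. Taking normal components in \eqref{eq:lin} gives $|\delta V|\le Cs\max_e|\delta V_e|$ for the displacements. Take the maximum over the vertices of the exceptional tile. All displacements vanish when $Cs<1$.
\end{proof}

\subsection{The overdetermined condition}
The next proof uses the monotonicity of chains, which keeps low prices from acting near a junction.

\begin{proposition}\label{prop:law}
For each vertex $V$ there is $b>0$ such that, on all three arcs and for almost every $q$ close to one,
\[
 b\,\omega(y_e(q))=h(q).
\]
\end{proposition}
\begin{proof}
Fix $q_V<1$ close to one, and put $r_e(q)=|y_e(q)-V|$. For $x$ on the arc $e$ and close to $V$, define
\[
 \pi(x)=\int_{q_V}^1W\,\mathbf 1_{\{r_e<|x-V|\}},\qquad
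 q_*(x)=\operatorname{ess\,sup}\{q>q_V:r_e(q)>|x-V|\}.
\]
The last set has positive measure. Otherwise $r_e=0$ almost everywhere, and the proof of Lemma~\ref{lem:triple} would bound $\omega$ below near $V$. We claim that
\begin{equation}\label{eq:two}
 \frac{\pi(x)}{\omega(x)}\le\frac{h(q_*(x'))}{\omega(x')}
\end{equation}
for distinct points $x,x'$ on the two arcs of a cell $D_i$ at $V$.

Let $x'$ lie on $e=ij$, and fix $q'\in(q_V,q_*(x'))$. The set $E=\{q>q':r_e(q)>|x'-V|\}$ has positive measure. It suffices to prove \eqref{eq:two} with $q'$ in place of $q_*(x')$. Normalize the bumps by $\int\omega f=\int\omega f'=1$. By \eqref{eq:had} and Lemma~\ref{lem:Z}(b),
\begin{equation}\label{eq:lower}
 \int W\bigl(\phi_q(U_q^t)-F_i\bigr)\ge-o(t).
\end{equation}

For $q>q_V$, a fixed point $z_0$ on the bisector of the corner of $D_j$ is interior to $K_j(q)$. The rays from $z_0$ are transversal to the arc near $x'$. Compress $D_j$ along these rays, with Jacobian at most one, so as to free the bump. This does not enlarge a hull containing $z_0$. Thus we can take $A_t(q)=t\int f'+o(t)$ for $q>q'$. For $q\le q'$ there are three cases.

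\emph{Case 1: $x'\notin K_j(q)$ for some $q\in E$.} For small $w$, the reference hulls at lower prices miss the bump. So $A_t(q)=0$ for $q\le q'$.

\emph{Case 2: $x'\notin P_i$ for a set of prices in $E$ of positive measure.} Since $x'\in\Delta$, it has a fixed distance from $\Pi_i\cup P_i$ on a subset of positive measure. By \eqref{eq:lower}, this subset contains a price at which $\phi_q(U_q^t)\to F_i(q)$ along a subsequence. For small $w$ and $t$, \eqref{eq:corner} shows that $U_q^t$ misses the bump. The same is then true at lower prices, and again $A_t(q)=0$ for $q\le q'$.

\emph{Case 3: neither of these holds.} By \eqref{eq:corner}, for almost every $q\in E$ the point $x'$ lies on the side $P_i\cap P_j$, outside its window. In particular, $K_j(q)$ does not cross that side. If the arc is not straight, each line meets it in a discrete set. By Fubini's theorem, almost every nearby $x'$ then falls under Case~1 or~2, and we may use the continuity of $\omega$. So assume that the arc is straight. It lies on the line of the side, which we take as the horizontal axis, with $D_j$ above it.

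Let $H_t=O(t)$ be the height that $U_{q'}^t$ reaches in the bump. For $q\le q'$, the body $K_j(q)$ lies above the axis. Compressing toward one of its interior points gives $A_t(q)\le2wH_t+o(t)$.

For $q\in E$, we claim that $H_t\le C\slk_t$. Let $k$ be the concave function describing the upper boundary of the hull of $U_q^t$. By monotonicity, $k$ reaches the height $H_t$ in the bump. Over a fixed interval of the arc inside the window, the region above $k$ and below the axis meets no member. By Lemma~\ref{lem:thick}(a), $k\ge-C\slk_t$ somewhere on that interval. Concavity gives $k\ge H_t/2-C\slk_t$ on a fixed interval between the bump and the window. There, the region between the axis and $k$ misses $U_q^t$. Its part in the hull of the neighboring member is controlled by Lemma~\ref{lem:thick}(b), and the rest is counted in the slack. This proves the claim, with $C$ independent of small $w$.

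Reserve the fraction $\sqrt w$ of $\slk_t$ at the prices in $E$. After integration, it contributes at least $c\sqrt w\,H_t$. For small $w$, this exceeds the cost $2wH_t\int W$ of the prices $q\le q'$.

In every case, \eqref{eq:var}, \eqref{eq:in}, and \eqref{eq:lower} now give
\[
 0\le h(q')\int f'-\bigl(\pi(x)-o(1)\bigr)\int f\qquad(w\to0).
\]
This proves \eqref{eq:two}.

By the definitions, $h(q_*(x))\le\pi(x)$ for all but countably many $x$. Exchanging $x$ and $x'$ in \eqref{eq:two} shows that, apart from these points,
\[
 \pi(x)=h(q_*(x))=b\,\omega(x)
\]
with one constant $b$ for both arcs of $D_i$. Repeating this for another cell gives the same constant on the third arc. Thus, for almost every $q$, the inequality $r_e(q)<|x-V|$ is equivalent to $h(q)<b\,\omega(x)$. Since $\omega$ is continuous and strictly increasing along each arc near $V$, the proposition follows.
\end{proof}

\section{Rigidity of the limit partition}\label{sec:rigid}

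Identify $\R^2$ with $\mathbb C$. Near a vertex $V$, put $z=x-V$ and $\mathcal Q=(\mathsf u_{x_1}-\mathrm i\,\mathsf u_{x_2})^2$. The Fourier--Bessel expansion gives
\[
 \mathcal Q=c\,z\bigl(1+\beta z+O(|z|^2)\bigr),\qquad c\ne0,\qquad|\mathcal Q|=\omega,
\]
where the last factor is analytic in polar coordinates. Parametrize each arc by the condition $b\,\omega(x_e(s))=h(1-2s)$. Then $x_e$ is analytic up to $s=0$. Since $\mathsf u$ vanishes on the arc,
\begin{equation}\label{eq:ode}
 b\,|\mathcal Q(x_e)|=h(1-2s),\qquad \mathcal Q(x_e)\,\dot x_e^{\,2}<0.
\end{equation}
From now on, write $V(s)$ for the vertex at price $q=1-2s$. Proposition~\ref{prop:law} and \eqref{eq:lin} give
\begin{equation}\label{eq:xe}
 x_e(s)=V(s)+s\bigl(V_e(s)-V(s)\bigr).
\end{equation}
Solving this equation together with its counterpart at $V_e$ shows that $V(s)$ agrees almost everywhere, near $s=0$, with an analytic function.

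\subsection{A mean value identity}
Write $x_e(s)=V+t_es(1+\xi_es+O(s^2))$. By \eqref{eq:ode}, the three vectors $t_e$ have a common length $L(V)>0$ and make angles of $120^\circ$. Hence $\sum t_e=\sum1/t_e=0$. By \eqref{eq:h}, the next order of \eqref{eq:ode} reads
\[
 \operatorname{Re}(\xi_e+\beta t_e)=0,\qquad\operatorname{Im}(5\xi_e+\beta t_e)=0.
\]
Therefore $\sum_e\xi_e=0$.

Write $V(s)=V+As+Bs^2+O(s^3)$. Let $A_e$ and $t_e'$ be the quantities corresponding to $A$ and $t_e$ at $V_e$. Equation \eqref{eq:xe} gives
\[
 t_e=A+V_e-V,\qquad t_e+t_e'=A+A_e,\qquad t_e\xi_e=B+A_e-A.
\]
Thus $\xi_e=(B-2A)/t_e+1+t_e'/t_e$. Summing over $e$, we obtain
\begin{equation}\label{eq:mean}
 \frac13\sum_e\Bigl(-\frac{t_e'}{t_e}\Bigr)=1,\qquad\text{and so}\qquad
 L(V)\le\frac13\sum_eL(V_e).
\end{equation}

The function $L$ is bounded, because $\sqrt3L(V)$ is the distance between two neighbors of $V$. The graph has edges of bounded length and $O(R^2)$ vertices in a disk of radius $R$. Logarithmic cutoffs show that it is recurrent, so every bounded subharmonic function on it is constant \cite[Chapter~2]{LP}. Equality in \eqref{eq:mean} now gives $t_e'=-t_e$ and $A_e=-A$ on every edge. The vertices thus fall into two alternating classes, and the tripod $(t_e)$ and the vector $A$ depend only on the class.

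\subsection{The interfaces are straight}
\begin{lemma}\label{lem:jet}
Let two local solutions at $V$ have the same leading term, and let their arcs $x_e,\tilde x_e$ satisfy \eqref{eq:ode} with the same $b$. Suppose that $x_e-\tilde x_e=Ys^{k+1}+O(s^{k+2})$ for some $k\ge1$, with $Y$ independent of $e$. Then $Y=0$.
\end{lemma}
\begin{proof}
Suppose that $Y\ne0$. The difference of the solutions starts with a nonzero harmonic term of some order $3/2+l$, where $l\ge1$. Thus $\mathcal Q=\widetilde{\mathcal Q}(1+\alpha z^l+O(|z|^{l+1}))$ with $\alpha\ne0$. By the implicit function theorem, $x_e-V=(\tilde x_e-V)(1+\zeta_es^l+O(s^{l+1}))$. Equation \eqref{eq:ode} gives
\[
 \operatorname{Re}(\zeta_e+\alpha t_e^l)=0,\qquad
 \operatorname{Im}\bigl((2l+3)\zeta_e+\alpha t_e^l\bigr)=0.
\]
Hence $l=k$ and
\[
 Y=t_e\zeta_e=-\frac{(k+2)\,\alpha\,t_e^{k+1}+(k+1)\,\bar\alpha\,t_e\bar t_e^{\,k}}{2k+3}.
\]
As functions of $e\in\mathbb Z/3$, the two terms have frequencies $1+k$ and $1-k$. If $3\nmid k$, these frequencies are distinct, and one of them is nonzero. If $3\mid k$, both equal $1$, and the terms have different moduli. In either case the sum depends on $e$, a contradiction.
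\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We prove two statements by induction on $k$. First, $x_e(s)=V+t_es+O(s^{k+1})$ at every vertex. Second, the Taylor coefficients $V^{[1]},\dots,V^{[k]}$ of $V(s)$ depend only on the class of $V$. Both hold for $k=1$.

Assume them for $k$. By \eqref{eq:xe}, the coefficient of $s^{k+1}$ in $x_e$ is
\[
 Y=V^{[k+1]}+V_e^{[k]}-V^{[k]},
\]
which does not depend on $e$. Apply Lemma~\ref{lem:jet} to $\mathsf u$ and its rotation by $120^\circ$ about $V$, with the sign chosen to match the leading terms. It gives $(1-e^{2\pi\mathrm i/3})Y=0$. So $Y=0$, which proves both statements for $k+1$.

By analyticity, every arc is straight. The arc $e=ij$ ends at a junction in $\overline D_i\cap\overline D_j$, which is $V_e$ by Lemmas~\ref{lem:one} and~\ref{lem:triple}. Thus $A=t_e-(V_e-V)$ is parallel to all three $t_e$, and so $A=0$. The tiles are congruent regular hexagons, and their sides belong to the network. The cells are connected, so they are exactly these hexagons, and their eigenvalue is one. Finally, $u_i^n\to u_i$ in $L^2$ implies $|D_i\setminus D_i^n|\to0$. Hence $D_0^n$ is $\varepsilon$-crystalline for large $n$.
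\end{proof}

\section{From local rigidity to the global inequality}\label{sec:global}

\subsection{Cutting the cells}
The following surgery is in the spirit of \cite{MP}. A \emph{fragment} is a connected open set of diameter at most $2$, possibly empty. We write $E_t$ for the open $t$-neighborhood of a set $E$.

\begin{lemma}\label{lem:cut}
Given $\epsilon,\vartheta>0$, there is $a_0>0$ with the following property. Let $D$ be bounded and open with $\lambda_1(D)\le2$, and let $E$ be closed. Suppose that all fragments in $D\setminus E$ have area at most $a_0$. Then there are $t\in(0,\epsilon]$ and a fragment $N\subset D\setminus E_t$ such that
\[
 \lambda_1(D\cap E_t)\le\lambda_1(D)+\vartheta|N|^2.
\]
\end{lemma}
\begin{proof}
Let $a(t)$ be the supremum of the areas of fragments in $D\setminus E_t$. A partition of unity at unit scale and Faber--Krahn give $\lambda_1(D\setminus\overline E_t)\ge c/a(t)-C$. Let $u$ be a normalized ground state, and put $m(t)=\int_{D\setminus E_t}u^2$. Use the identity
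\[
 \int|\nabla(\zeta u)|^2=\lambda_1(D)\int\zeta^2u^2+\int|\nabla\zeta|^2u^2
\]
for the two linear cutoffs between $E_t$ and $E_{t+l}$. For small $a_0$, it gives
\[
 m(t+l)\le Ca(t)m(t)l^{-2},\qquad
 \lambda_1(D\cap E_{t+l})\le\lambda_1(D)+2m(t)l^{-2},
\]
the second inequality holding when $m(t)\le1/2$.

If the conclusion fails, then $\vartheta a(t+l)^2\le2m(t)l^{-2}$, and so $m(t+2l)\le C\vartheta^{-1/2}l^{-3}m(t)^{3/2}$. Also $m(\epsilon/2)\le Ca_0\epsilon^{-2}$. For small $a_0$, De Giorgi's iteration gives $m(3\epsilon/4)=0$. The conclusion then holds with $t=\epsilon$ and $N=\varnothing$.
\end{proof}

\subsection{Side counts in a crystalline region}
\begin{lemma}\label{lem:six}
There are $\epsilon_0,\delta_0,R_0>0$, depending only on $d$, such that the following holds at every price. Let $B$ be the disk of radius $R_0$ centered in a hexagon $H_0$ of a honeycomb. Suppose that the members meeting $B$ are matched with distinct hexagons $H_k$, including $H_0$. Suppose also that $U_k$ lies within distance $2\epsilon_0$ of $H_k$ and that $|K_k|\ge8.5$. If $\slk(B)\le\delta_0\tau$, then $n_0\le6$.
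\end{lemma}
\begin{proof}
Fix $R_0=2000d$, and take a sequence of counterexamples with $\epsilon_0,\delta_0\to0$. The prices may tend to any point of $[0,1]$. By \eqref{eq:sigma}, the members inside $B$ are present and not long, with $n_k=n(P_k)$. From \eqref{eq:Mbounds},
\begin{equation}\label{eq:big}
 |K_k\cap P_k|\ge6.8-2.43q-o(1).
\end{equation}
The limit polygons are thus nondegenerate, and they cover a neighborhood of $H_0$.

No side of $P_0$ is lost in the limit. Otherwise, a small dilation of the limit polygon would contain $P_0$, and a small contraction would lie in it. The first gains $\tau-o(\tau)$ when $q\le1/2$, and the second does so when $q\ge1/2$.

In the limit, the midpoint of each side of $P_0$ lies in $K_0\subset H_0$. Otherwise $K_0$ misses one end of the side up to a point beyond the midpoint. Tilting the side about that point gains a fixed multiple of $q$. Each midpoint also lies in another tile, and by convexity different midpoints lie in different tiles.

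It remains to show that $P_k$ cannot contain a point $z\in H_0$ unless $H_k$ equals or adjoins $H_0$. If it does not, the gap between the two hexagons along their line of centers is at least half the width of $H_k$. So the copy of $K_k\cap P_k$ contracted toward $z$ in the ratio $1/3$ lies beyond a supporting line of $H_k$. Cutting $P_k$ next to that line adds at most one side and gains at least
\[
 q\bigl(\tfrac19|K_k\cap P_k|-1.01(1-q)\gamma(q)-o(1)\bigr).
\]
Now $(1-q)\gamma(q)\le0.582$ for $q\le1/2$, and $(1-q)\gamma(q)\le0.4$ for $q\ge1/2$. By \eqref{eq:big}, the gain is at least $q/50$. This contradicts $\sigma_k=o(\tau)$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat a square $\Sigma$ of side $\ell\ge1$, with error $C\ell$.

\emph{Choice of constants and cutting.} For a nonempty fragment $N$ and $1-q\le|N|/14$, \eqref{eq:Mbounds} gives $\phi_q(N)\ge|N|/2\ge\tau$. The integral of $W\phi_q(N)$ over these prices is at least $2c_1|N|^2$, where $c_1$ is an absolute constant. Put $\vartheta=\min\{c_1/(6\Gamma),10^{-2}\}$.

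Take $a_0$ from Lemma~\ref{lem:cut} with $\epsilon=1$, and choose $\varrho\ge2$ with $6\varrho^{-2}\le\vartheta a_0^2$. By \cite{Lieb}, for each cell $D$ some disk $E$ of radius $\varrho$ satisfies $\lambda_1(D\cap E)\le\lambda_1(D)+6\varrho^{-2}$. If $D\setminus\overline E$ contains a fragment of area greater than $a_0$, keep $D\cap E$ and that fragment. Otherwise apply Lemma~\ref{lem:cut}. The cell now has diameter at most $d=2\varrho+2$, and its eigenvalue has risen by at most $\vartheta|N|^2$.

Take $\epsilon_0\le10^{-3}$ from Lemma~\ref{lem:six}, and then a sufficiently small $\varepsilon_1\le\varepsilon$. Call a cut cell \emph{good} if it is $\varepsilon_1$-crystalline in the cut packing, and \emph{bad} otherwise. The number $N_{\rm bad}$ of bad cells is at least $N_\varepsilon$. Near a good cell, the area not covered by the matched cells inside their own hexagons is $O(\varepsilon_1)$. By Faber--Krahn, every nearby cell is matched. Also, a good cell has area $O(\varepsilon_1)$ outside its hexagon. A second use of Lemma~\ref{lem:cut} therefore confines each good cell to the $\epsilon_0$-neighborhood of its hexagon.

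The final cell $D_i$ has eigenvalue at most $\lambda_i:=1/\theta_i+\vartheta\sum|N|^2\le2$, where the sum runs over its fragments. Give it the charge $\max(1,1/\lambda_i)$. Put $\Psi_i=\Gamma/\lambda_i$ if $\lambda_i\le1$, and $\Psi_i=\Psi(\lambda_i)$ otherwise. By Lemma~\ref{lem:Z}, the cells contain chains whose values, with these charges, are at least $\Psi_i$ up to a total error of $1$. Moreover,
\begin{equation}\label{eq:cost}
 \sum_i\Psi_i\ge\Gamma\sum_i\theta_i-\frac{c_1}2\sum_N|N|^2.
\end{equation}

\emph{Summation with unequal charges.} Take $R,\delta$ from Proposition~\ref{prop:local} for $d$ and $\varepsilon_1$. Choose disks $B^1,\dots,B^k\subset\Sigma$ of radius $R$, centered in bad cells and more than $2d$ apart. We can arrange that $cN_{\rm bad}-C\ell\le k\le N_{\rm bad}$.

Fix a price, and start with the family given by the chains. Alter it in one of two ways, using new members of charge $1$:
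\begin{enumerate}
\item[(I)] add the fragments with $1-q\le|N|/14$, and let $k'$ be their number;
\item[(II)] for each $B^l$, replace the members of the cells meeting it by an arbitrary family in the corresponding set $G$, and put $k'=0$.
\end{enumerate}
Mark the bad cells, the disks $B^l$, the added fragments, and $\partial\Sigma$. Consider a cell at distance more than $2R_0$ from all marks. If its member has $|K_i|<8.5$, replace that member by its hexagon shrunk to area $18$. The family stays disjoint. By \eqref{eq:Mbounds}, the value does not decrease, since $18q-3\theta\tau\ge17q-2\theta\tau$ for $\theta\le1.01$.

Apply Lemma~\ref{lem:pack}. For a cell at distance more than $4R_0$ from all marks, Lemma~\ref{lem:six} and \eqref{eq:sigma} bound $\tau(n_i-6)_+$ by a constant times the slack in a disk of radius $R_0$. These disks have bounded overlap and miss the $B^l$. There are at most $C(N_{\rm bad}+k'+\ell)$ other cells, and for them we use $\tau n_i\le C\tau+\sigma_i$. No member of charge greater than $1$ lies in a disk $B^l$. For small $\eta$, the slack outside these disks absorbs the corresponding errors, and we obtain
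\begin{equation}\label{eq:sum}
 \sum\phi+\sum_l\slk(B^l)\le q|\Sigma|+25\tau+C\eta\tau(N_{\rm bad}+k'+\ell).
\end{equation}
Here the first sum runs over all members, each with its own charge.

Put $X=|\Sigma|-\sum_i\Psi_i$, and integrate \eqref{eq:sum} against $W$. In case (I), half the value of the fragments pays for $C\eta\tau k'$. Hence
\[
 X\ge c_1\sum_N|N|^2-C\eta N_{\rm bad}-C\ell.
\]
In case (II), first take the supremum over the local families. By Proposition~\ref{prop:local}, each disk contributes at least $\sum_I\Psi_i+\delta-C\eta$. Hence
\[
 X\ge(\delta-C\eta)k-C\eta N_{\rm bad}-C\ell.
\]
The constants do not depend on $\eta$. Average the two inequalities, take $\eta$ small, and use \eqref{eq:cost}. This gives
\begin{equation}\label{eq:square}
 \Gamma\sum_i\theta_i+cN_\varepsilon\le|\Sigma|+C\ell.
\end{equation}

\emph{General domains.} As in \cite[Section~3]{Cen}, place $n^2$ well separated translates of the packing in a square of side $O(n)$. Add all hexagons of a fixed honeycomb that lie in the square and miss the copies of $\Omega$. They leave uncovered an area of at most $n^2(|\Omega|+V_\Omega(6))+O(n)$. A cell that becomes crystalline only through the added hexagons has area at least $\Gamma-1$ within distance $r=1/\varepsilon+20$ of the boundary of its copy. There are at most $Cn^2V_\Omega(r)$ such cells. Apply \eqref{eq:square}, divide by $n^2$, and let $n\to\infty$.
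\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:p} and~\ref{thm:cryst}]
Dilate $\Omega$ to area $m\Gamma$, and let $x_i$ be the eigenvalues of a packing of $m$ cells. Below, $E_m$ denotes a multiple of the area of a boundary tube of fixed width. Thus $E_m=o(m)$ if $|\partial\Omega|=0$, and $E_m=O(\sqrt m)$ if $\Omega$ is Lipschitz. Slightly contracted hexagons give the upper bounds in Theorem~\ref{thm:p}.

For $b>1$, put $g_b(x)=\min(b,1/x)$ if $x\le b$, and $g_b(x)=0$ otherwise. Suppose that $b^2\le1+\eta$. Delete the cells with $x_i>b$, dilate by $\sqrt b$, and apply Theorem~\ref{thm:main} with $\theta_i=b\,g_b(x_i)$. This gives
\begin{equation}\label{eq:g}
 \sum_ig_b(x_i)+cN'_\varepsilon\le m+E_m,
\end{equation}
where $N'_\varepsilon$ refers to the reduced and dilated packing.

First fix $b$ for $\varepsilon=1/2$. Choose $p_0$ so large that $1/p_0<b-1$ and $b^{p_0}>2p_0+1$. Checking the ranges $x<1/b$, $1/b\le x\le b$, and $x>b$ separately gives
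\[
 g_b(x)\ge1-\frac{x^{p_0}-1}{p_0}+c\min\{(x-1)^2,1\}.
\]
Hence
\begin{equation}\label{eq:conc}
 c\sum_i\min\{(x_i-1)^2,1\}\le\frac1{p_0}\sum_i(x_i^{p_0}-1)+E_m.
\end{equation}
Since power means increase with $p$, this proves Theorem~\ref{thm:p}.

In Theorem~\ref{thm:cryst}, we may assume $t\le1$. The right side of \eqref{eq:conc} is then at most $C(\sqrt m+tm)$, and so is $\sum_i(x_i-1)$. Apply \eqref{eq:g} with $\varepsilon/2$ in place of $\varepsilon$. Take $b$ so close to $1$ that undoing the dilation turns $\varepsilon/2$-crystalline cells into $\varepsilon$-crystalline ones. We have
\[
 g_b(x)\ge2-x-C_b\min\{(x-1)^2,1\}.
\]
Together with \eqref{eq:conc}, this gives $N'_{\varepsilon/2}\le C(\sqrt m+tm)$. The number of deleted cells obeys the same bound, again by \eqref{eq:conc}.
\end{proof}

\subsection{Further questions}
The case $p=1$ remains open. Our argument reaches it only for nearly equal eigenvalues, and Proposition~\ref{prop:local} gives no numerical value for $\eta$. It would also be useful to derive the rigidity from the printed form of \cite[Proposition~A]{Z} alone. For this, one would have to exclude cells carrying several tiles at prices close to one, and windows reaching a junction at lower prices.

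\end{document}
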